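\documentclass[a4paper,11pt]{article}
\usepackage[super,compress]{cite}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\newcommand{\cH}{\mathcal H}

\begin{document}

\begin{center}
{\bf \Large Analytical solutions for cosmological perturbations in curved and multi-component universes with shear stress}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We solve the equations for scalar, vector and tensor perturbations, at all wavelengths, in three classes of universes containing isotropic elastic solids. For one solid with pressure and shear modulus proportional to energy density, the known flat solution is extended to open and closed universes in terms of Legendre functions. For any number of solids and fluids whose pressure to energy density ratio is either a common constant $w$ or $-1/3$, the solution is a matrix hypergeometric series. Finally, solids with $w=-1/3$ are shown to decouple exactly from arbitrary ideal fluids. As a result, the universe with dust, curvature, cosmological constant and frustrated strings is solved by quadratures.
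\end{abstract}

\section{Introduction}

A solid and an ideal fluid with the same equation of state make the universe expand in the same way, but they respond differently to perturbations, because the solid resists shear. The shear stress splits the two scalar potentials, lets vector perturbations propagate and gives gravitational waves a mass. Exact solutions show these effects without any assumption about the wavelength.

The relativistic theory of elasticity goes back to Ref. \citenum{CaQu}. In cosmology it has been applied to the dark sector\cite{BuSp,BaMo,BeJi} and to inflation.\cite{Gru,EnNiWa,SiSi} For a flat universe filled with a single solid with constant $w=p/\rho$ and $\xi=\mu/\rho$, where $\mu$ is the shear modulus, \v Skovran\cite{Sko} expressed all three kinds of perturbations through Bessel functions. Related flat one-component solutions appear in Refs. \citenum{BaSko} and \citenum{Me}. Mixtures containing a solid have been treated numerically,\cite{BuSp} by early-time expansions,\cite{BaMo} or in the long-wave limit.\cite{BaSko}

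More is known for ideal fluids. In a curved one-component universe their perturbations are given by Legendre functions (see the review in Ref. \citenum{Ull}). Adiabatic modes of some mixtures obey equations of Heun type,\cite{BiDiMo} and gravitational waves in a universe with dust and cosmological constant are known in closed form.\cite{SaSu} We are not aware of corresponding solutions with shear stress.

Here we obtain three such results. In section \ref{sec:one} we solve the one-component problem for any spatial curvature. In section \ref{sec:multi} we allow any number of independently moving components, each with its own shear modulus, and with $p/\rho$ equal either to a common $w$ or to $-1/3$. In section \ref{sec:string} we show that the scalar perturbations of a universe with string-like solids ($w=-1/3$), arbitrary ideal fluids and a cosmological constant split exactly into two independent sets. This yields closed formulas for the model with cold dark matter and frustrated strings of Ref. \citenum{BuSp}, extended by curvature and cosmological constant. The solutions of Ref. \citenum{Sko} are recovered as the flat one-component case.

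\section{Equations of motion}

We use units $c=16\pi G=1$. The background is a Robertson-Walker universe with scale parameter $a$, spatial curvature $K$ and cosmological constant $\Lambda$. A prime denotes differentiation with respect to conformal time $\eta$, and $\cH=a'/a$. The components, labeled by $i$, interact only through gravity. We define
\begin{equation}
\beta_i=\tfrac14a^2(\rho_i+p_i),\quad c_{si}^2=\frac{dp_i}{d\rho_i},\quad c_{\perp i}^2=\frac{\mu_i}{\rho_i+p_i},\quad c_{\parallel i}^2=c_{si}^2+\tfrac43c_{\perp i}^2,
\end{equation}
and $\beta=\sum\beta_i$, $\rho=\sum\rho_i$. An ideal fluid is a component with $\mu_i=0$. The background equations are
\begin{equation}\label{bg}
\cH^2+K=\tfrac16a^2\rho+\tfrac13\Lambda a^2,\qquad \cH'=\cH^2+K-\beta,\qquad \beta_i'=-(1+3c_{si}^2)\cH\beta_i .
\end{equation}

We consider one harmonic, on which the spatial Laplacian equals $-k^2$. We write $q^2=k^2-3K$ for scalar and $Q=k^2-2K$ for vector harmonics, and take both to be positive. As in Ref. \citenum{Sko}, the internal geometry of the solids is unperturbed. The excluded harmonics and perturbed internal geometry are treated in section \ref{sec:special}. The equations below are obtained in the appendix.

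Scalar perturbations are described by the potentials $\Phi$, $\Psi$ and the displacement potentials $u_i$. Let
\begin{equation}\label{zeta}
\zeta_i=\Psi-\cH u_i'+Ku_i,\qquad \Delta_i=k^2u_i+3\Psi-3\cH u_i'=q^2u_i+3\zeta_i .
\end{equation}
Here $\Delta_i$ is $\delta\rho_i/(\rho_i+p_i)$ in the rest frame of the $i$-th component. The Einstein and Euler equations are
\begin{gather}
q^2\Psi=-\sum_j\beta_j\Delta_j,\qquad \Phi=\Psi+4\sum_j\beta_jc_{\perp j}^2u_j,\label{pot}\\
\mathcal E\equiv\Psi'+\cH\Phi+\sum_j\beta_ju_j'=0,\label{mom}\\
\mathcal F_i\equiv u_i''+\cH u_i'+c_{si}^2\Delta_i+\tfrac43c_{\perp i}^2q^2u_i+\Phi=0.\label{euler}
\end{gather}
Differentiating $\zeta_i$ and using (\ref{bg}) gives the identity
\begin{equation}\label{id1}
\zeta_i'=\cH(3c_{si}^2\zeta_i+c_{\parallel i}^2q^2u_i)+\sum_j\beta_j(u_i'-u_j')+\mathcal E-\cH\mathcal F_i .
\end{equation}
Next, apply $d/d\eta+\cH$ to the first equation in (\ref{pot}) and insert (\ref{id1}). The double sum cancels by antisymmetry, and with the second equation in (\ref{pot}) we find
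\begin{equation}\label{id2}
q^2\mathcal E+3\sum_j\beta_j(\mathcal E-\cH\mathcal F_j)=0 .
\end{equation}
Thus, if $\mathcal E-\cH\mathcal F_i=0$ for all $i$, then $\mathcal E=0$, and $\mathcal F_i=0$ wherever $\cH\ne0$. There the scalar equations are therefore equivalent to
\begin{equation}\label{S}
\begin{split}
\cH u_i'&=-\sum_j\beta_j(u_j+3\zeta_j/q^2)-R_i,\qquad R_i\equiv\zeta_i-Ku_i,\\
\cH\zeta_i'&=\cH^2(3c_{si}^2\zeta_i+c_{\parallel i}^2q^2u_i)+\sum_j\beta_j(R_j-R_i),
\end{split}
\end{equation}
with the potentials given by (\ref{pot}).

Vector perturbations are described by the displacements $U_i$, the velocities $V_i$ and the metric amplitude $B$,
\begin{equation}\label{V}
V_i'+(1-3c_{si}^2)\cH V_i=-c_{\perp i}^2QU_i,\qquad U_i'=V_i-B,\qquad QB=-4\sum_j\beta_jV_j .
\end{equation}
Tensor perturbations satisfy
\begin{equation}\label{T}
h''+2\cH h'+\Big(k^2+2K+4\sum_j\beta_jc_{\perp j}^2\Big)h=0 .
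\end{equation}

\section{One-component universe}\label{sec:one}

Let $\Lambda=0$, and let the universe contain one solid with constant $\xi$ and constant $w\ne-1/3,-1$. Put $\gamma=2/(1+3w)$ and $\tau=\eta/\gamma>0$, and denote $d/d\tau$ by a dot. With $S=\sin\tau,\ \tau,\ \sinh\tau$ for $K=1,\ 0,\ -1$, the background is
\begin{equation}\label{bg1}
a\propto S^\gamma,\qquad \cH=\dot S/S,\qquad \cH^2+K=-\dot\cH=S^{-2},\qquad \gamma\beta=(\gamma+1)S^{-2}.
\end{equation}
As in the flat case,\cite{Sko} we introduce $n_0=\gamma-\frac12$ and
\begin{equation}\label{n}
n^2=n_0^2-6\gamma^2\xi=n_0^2-4\gamma(\gamma+1)c_\perp^2=\tfrac94-3\gamma(\gamma+1)c_\parallel^2,\qquad {\rm Re}\,n\ge0 .
\end{equation}
The last form follows from $3w\gamma=2-\gamma$.

We will reduce all three kinds of perturbations to the equation
\begin{equation}\label{master}
\ddot y+\Big(\omega^2-\frac{\nu^2-1/4}{S^2}\Big)y=0 .
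\end{equation}
It is solved by\cite{DLMF}
\begin{equation}\label{E}
E_\nu=\begin{cases}\sqrt{\sin\tau}\;\mathsf P^{-\nu}_{\omega-1/2}(\cos\tau),&K=1,\\ \omega^{-\nu}\sqrt\tau\,J_\nu(\omega\tau),&K=0,\\ \sqrt{\sinh\tau}\;P^{-\nu}_{i\omega-1/2}(\cosh\tau),&K=-1,\end{cases}
\end{equation}
where $\mathsf P$ and $P$ are the Ferrers and Legendre functions. In all three cases $E_\nu\simeq\sqrt\tau(\tau/2)^\nu/\Gamma(1+\nu)$ for $\tau\to0$. The general solution is $y_\nu(\omega)=C_1E_\nu+C_2E_{-\nu}$. For integer $\nu\ge0$, $E_{-\nu}$ is to be replaced by $E_\nu\int d\tau/E_\nu^2$. We will also need the recurrence relations
\begin{equation}\label{rec}
\dot E_{\nu+1}+(\nu+\tfrac12)\cH E_{\nu+1}=E_\nu,\qquad \dot E_\nu-(\nu+\tfrac12)\cH E_\nu=-\big[\omega^2-K(\nu+\tfrac12)^2\big]E_{\nu+1}.
\end{equation}

For tensor perturbations, substitute $h=S^{-\gamma}y$ into (\ref{T}) and use
\begin{equation}
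d^2S^p/d\tau^2=p(p-1)S^{p-2}-Kp^2S^p .
\end{equation}
This gives (\ref{master}) with $\nu=n$. For vector perturbations with $c_\perp\ne0$, equations (\ref{V}) imply that $\mathcal V=a^{1-3w}V$ satisfies
\begin{equation}
\mathcal V''-(1-3w)\cH\mathcal V'+c_\perp^2(Q+4\beta)\mathcal V=0 .
\end{equation}
Since $(1-3w)\gamma=2\gamma-2$, the substitution $\mathcal V=S^{\gamma-1}y$ gives (\ref{master}) with $\nu=n$ again. Hence
\begin{align}
h&=S^{-\gamma}y_n(\omega_T),&\omega_T^2&=\gamma^2(k^2+3K),\label{hsol}\\
V&=S^{1-\gamma}y_n(\omega_V),&\omega_V^2&=\gamma^2c_\perp^2Q+(\gamma-1)^2K,\label{Vsol}
\end{align}
and $U$ follows from the first equation in (\ref{V}).

Scalar perturbations are harder. With $\epsilon=q^2u$ and $g=\gamma q^2+3(\gamma+1)K$, equations (\ref{S}) read
\begin{equation}\label{S1}
\dot\zeta=\cH\big[(2-\gamma)\zeta+\gamma c_\parallel^2\epsilon\big],\qquad \dot\epsilon=-(\gamma+1)\cH(\epsilon+3\zeta)-(K\epsilon+g\zeta)/\cH .
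\end{equation}
Eliminating $\epsilon$, which is what works in the flat case, gives an equation with an extra singular point at $\cH=0$. We avoid it by using a combination of $\epsilon$ and $\zeta$ that depends on the shear modulus. Define
\begin{equation}\label{alpha}
\alpha=\frac{3(\gamma+1)}{n+3/2},\qquad D=g-\alpha K=\gamma q^2+\alpha K(n+\tfrac12),\qquad \omega_S^2=\gamma^2c_\parallel^2q^2+K .
\end{equation}
By (\ref{n}) these constants satisfy
\begin{equation}\label{alphaid}
\alpha\gamma c_\parallel^2=\tfrac32-n,\qquad \gamma c_\parallel^2D=\omega_S^2-K(n-\tfrac12)^2 .
\end{equation}
The new variables are
\begin{equation}\label{XW}
X=\epsilon+\alpha\zeta,\qquad W=(K\epsilon+g\zeta)/\cH=(KX+D\zeta)/\cH .
\end{equation}
From (\ref{S1}) and the first identity in (\ref{alphaid}),
\begin{equation}\label{Xdot}
\dot X=-(n_0+n)\cH X-W,\qquad \dot\zeta=\cH\big[(n-n_0)\zeta+\gamma c_\parallel^2X\big].
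\end{equation}
Now differentiate $\cH W=KX+D\zeta$ and use $\dot\cH=-\cH^2-K$. The terms $KW$ cancel, a factor $\cH$ divides out, and the second identity in (\ref{alphaid}) gives
\begin{equation}\label{Wdot}
\dot W=(1+n-n_0)\cH W+\big[\omega_S^2-K(n+\tfrac12)^2\big]X .
\end{equation}
With $X=S^{1-\gamma}x$ and $W=-S^{1-\gamma}v$, the equations for $X$ and $W$ become
\begin{equation}\label{xv}
\dot x+(n+\tfrac12)\cH x=v,\qquad \dot v-(n+\tfrac12)\cH v=-\big[\omega_S^2-K(n+\tfrac12)^2\big]x .
\end{equation}
This is the standard factorization\cite{InHu} of equation (\ref{master}) with $\nu=n+1$. So $x=y_{n+1}(\omega_S)$, and $v$ follows from the first equation. For noninteger $n$, by (\ref{rec}),
\begin{equation}\label{xsol}
x=C_1E_{n+1}+C_2E_{-n-1},\qquad v=C_1E_n-C_2\big[\omega_S^2-K(n+\tfrac12)^2\big]E_{-n}.
\end{equation}
For $D\ne0$ we can invert (\ref{XW}), and the general scalar solution is
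\begin{equation}\label{Ssol}
\zeta=-S^{1-\gamma}\,\frac{\cH v+Kx}{D},\qquad q^2u=S^{1-\gamma}\Big(x+\alpha\,\frac{\cH v+Kx}{D}\Big).
\end{equation}
These expressions are smooth at $\cH=0$. By continuity they solve (\ref{pot})--(\ref{euler}) also at the turning point of a closed universe, and so describe its whole history.

Curvature changes the frequencies $\omega$ but not the order $n$. In particular, the oscillations in $\ln\tau$ at small $\tau$, found in Ref. \citenum{Sko} for $\xi>3(1-w)^2/32$, have the same threshold for every $K$.

\section{Multi-component universe}\label{sec:multi}

Let $\Lambda=0$, and let there be $N=N_{\rm I}+N_{\rm II}$ components with arbitrary constant $\xi_i$. The $N_{\rm I}\ge1$ components of group I share one value $w\ne-1/3,-1$ and carry constant fractions $\varphi_i$ of the density of that group. The $N_{\rm II}\ge0$ components of group II have $w=-1/3$. Radiation together with a radiation-like solid\cite{BaSko} is one example.

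In group II, $\beta_i=a^2\rho_i/6$ is constant. If $b$ is the sum of these constants, the universe expands as a one-component universe with curvature
\begin{equation}
\kappa=K-b .
\end{equation}
We rescale the comoving coordinates so that $\kappa=0,\pm1$, and define $S$ and $E_\nu$ with $\kappa$ in place of $K$. We define $n$ by (\ref{n}) with the mean value $c_\perp^2=\sum_{\rm I}\varphi_ic_{\perp i}^2$. Equation (\ref{T}) then has the form already solved, and
\begin{equation}
h=S^{-\gamma}y_n(\omega),\qquad \omega^2=\gamma^2\Big(k^2+2K+\kappa+4\sum_{\rm II}\beta_jc_{\perp j}^2\Big).
\end{equation}

For the other perturbations the key fact is that every $\beta_i$ is a linear function of $\cH^2$,
\begin{equation}\label{lin}
\beta_i=e_i\cH^2+d_i,\qquad (e_i,d_i)=\begin{cases}(1+1/\gamma)\,\varphi_i\,(1,\kappa)&\text{in group I},\\ (0,\beta_i)&\text{in group II}.\end{cases}
\end{equation}
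In terms of $r_i=\cH V_i$, equations (\ref{V}) read
\begin{equation}\label{V2}
\cH U_i'=r_i+\frac4Q\sum_j\beta_jr_j,\qquad \cH r_i'=(3w_i\cH^2+K-\beta)r_i-\cH^2c_{\perp i}^2QU_i .
\end{equation}
After inserting (\ref{lin}), both (\ref{S}) and (\ref{V2}) take the form
\begin{equation}\label{AB}
\cH Y'=(\cH^2\mathcal A+\mathcal B)Y,
\end{equation}
where $Y=(u_i,\zeta_i)$ or $Y=(U_i,r_i)$. The $2N\times2N$ matrices $\mathcal A$ and $\mathcal B$ are constant. They are the coefficients of $\cH^2$ and of $1$ on the right hand sides.

Let $\kappa_+=\max(\kappa,0)$ and $z=1/(\cH^2+\kappa_+)$, so that $z=\sin^2\tau,\ \tau^2,\ \tanh^2\tau$ for $\kappa=1,\ 0,\ -1$. Using $\cH'=-(\cH^2+\kappa)/\gamma$ we obtain
\begin{equation}\label{hyp}
z(1-|\kappa|z)\frac{dY}{dz}=(M_0+zM_1)Y,\qquad M_0=\frac\gamma2\mathcal A,\quad M_1=\frac\gamma2(\mathcal B-\kappa_+\mathcal A).
\end{equation}
This is a hypergeometric equation with matrix coefficients, a first order analogue of the one studied by Tirao.\cite{Ti} To solve it by the Frobenius method, define
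\begin{equation}\label{F}
F(s,z)=z^s\Big(1+\sum_{m\ge1}z^m\,T_mT_{m-1}\cdots T_1\Big),\qquad T_m=(s+m-M_0)^{-1}\big[M_1+|\kappa|(s+m-1)\big].
\end{equation}
As $m\to\infty$, $T_m$ tends to $|\kappa|$ times the unit matrix, locally uniformly in $s$. The series therefore converges for $|\kappa|z<1$, and its sum is meromorphic in $s$. This range is the whole history of the universe for $\kappa\le0$, and the whole expanding or contracting phase for $\kappa=1$.

Comparing powers of $z$ gives
\begin{equation}\label{LF}
\Big[z(1-|\kappa|z)\frac d{dz}-M_0-zM_1\Big]F(s,z)=z^s(s-M_0).
\end{equation}
If we multiply this by $(s-M_0)^{-1}$ from the right, the right hand side has no poles in $s$. Hence, for any eigenvalue $s_*$ of $M_0$ and any vector $Y_*$ in its generalized eigenspace,
\begin{equation}\label{Ysol}
Y(z)=\mathop{\rm Res}_{s=s_*}F(s,z)(s-M_0)^{-1}Y_*
\end{equation}
is a solution. It equals $z^{M_0}Y_*$ plus terms $z^{s_*+m}$, $m\ge1$, multiplied by polynomials in $\ln z$. In a vanishing linear combination of such solutions, the leading terms with the smallest ${\rm Re}\,s_*$ would have to cancel among themselves. That is impossible, because $z^{M_0}$ is invertible. Thus (\ref{Ysol}) provides all $2N$ solutions, including the logarithmic ones. If $Y_*$ is an eigenvector and no $s_*+m$ with $m\geq1$ is an eigenvalue, the solution is simply $F(s_*,z)Y_*$.

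The exponents can be found explicitly, and they are the same for scalar and vector perturbations:
\begin{equation}\label{spec}
2s_*=-n_0\pm n,\qquad 0\ \ (N-1\text{ times}),\qquad -2n_0\ \ (N_{\rm I}-1\text{ times}),\qquad -2n_0-2\ \ (N_{\rm II}\text{ times}).
\end{equation}
To see this in the scalar case, note that all components $u_i$ of $\mathcal AY$ are equal, which gives $N-1$ zero eigenvalues. On the invariant subspace $u_1=\dots=u_N=u$, the variables $u$ and $\bar\zeta=\sum_{\rm I}\varphi_i\zeta_i$ transform among themselves as in a one-component universe with the mean $c_\perp^2$. There $\gamma\mathcal A$ has trace $-2n_0$ and determinant $4\gamma(\gamma+1)c_\perp^2$, which gives $-n_0\pm n$. On the remaining subspace $u=\bar\zeta=0$, the matrix $\gamma\mathcal A$ multiplies $\zeta_i$ by $3w_i\gamma-\gamma-1$, which gives the last two values. The vector case is the same with $(U_i,r_i)$ in place of $(u_i,\zeta_i)$.

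\section{Universe with string-like solids}\label{sec:string}

We now allow any $\Lambda$ and any ideal fluids, labeled by $f$, with arbitrary equations of state $p_f(\rho_f)$ and $\rho_f+p_f>0$. The solids, labeled by $j$ and $l$, have $w=-1/3$ and constant $\xi_j>0$. The quantities $\beta_j$ and $\hat\mu_j=\beta_jc_{\perp j}^2$ are then positive constants. As before, $b=\sum_j\beta_j$ and $\kappa=K-b$.

For $c_s^2=-1/3$, the potentials enter the Euler equation (\ref{euler}) only through $\Phi-\Psi$, to which the fluids do not contribute. In the vector sector, equations (\ref{V}) give $(a^2B)'=4a^2\sum\hat\mu_lU_l$, which again does not involve the fluids. The displacements of the solids therefore obey closed equations,
\begin{align}
u_j''+2\cH u_j'+(c_{\parallel j}^2q^2-K)u_j+4\sum_l\hat\mu_lu_l&=0,\label{strS}\\
U_j''+2\cH U_j'+c_{\perp j}^2QU_j+4\sum_l\hat\mu_lU_l&=0.\label{strV}
\end{align}
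The constant matrices in these equations become symmetric if $u_j$ and $U_j$ are multiplied by $\sqrt{\hat\mu_j}$, so they can be diagonalized. Every normal mode $\chi$, and by (\ref{T}) also $h$, then satisfies
\begin{equation}\label{chi}
\chi''+2\cH\chi'+\Omega\chi=0
\end{equation}
with a real constant $\Omega$. For a single solid,
\begin{equation}
\Omega_S=c_\parallel^2q^2-K+4\hat\mu,\qquad \Omega_V=c_\perp^2Q+4\hat\mu,\qquad \Omega_T=k^2+2K+4\hat\mu .
\end{equation}

The fluids do feel the solids, but their response can be written down without integration. Given a solution of (\ref{strS}), put $I=\sum_j\beta_ju_j$ and $\tilde q^2=k^2-3\kappa=q^2+3b>0$, and let
\begin{equation}\label{solidmode}
u_f=\frac{3I}{\tilde q^2}\ \ \text{for all }f,\qquad \Psi=\frac{3\cH I'-k^2I}{\tilde q^2},\qquad \Phi=\Psi+4\sum_j\hat\mu_ju_j .
\end{equation}
We check that this solves all scalar equations. By (\ref{zeta}), $\Delta_f=0$. The first equation in (\ref{pot}) then reads $-q^2\Psi=k^2I+3b\Psi-3\cH I'$, and it is satisfied. Summing (\ref{strS}) with the weights $\beta_j$ gives
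\begin{equation}
3I''+6\cH I'-k^2I=-4\tilde q^2\sum_j\hat\mu_ju_j ,
\end{equation}
which is the Euler equation $u_f''+\cH u_f'+\Phi=0$ of the fluids. All $\mathcal F_i$ thus vanish, so (\ref{id2}) becomes $(q^2+3\beta)\mathcal E=0$ and $\mathcal E$ vanishes too.

Subtracting (\ref{solidmode}) from an arbitrary solution leaves a solution with $u_j=0$. For it $\Phi=\Psi$ and $\Delta_j=3\Psi$, the Euler equations of the solids hold identically, and the first equation in (\ref{pot}) becomes $\tilde q^2\Psi=-\sum_f\beta_f\Delta_f$. The remaining equations are exactly those of a universe with the fluids alone and with $K$ replaced by $\kappa$.

We conclude that \emph{every scalar perturbation is a unique sum of a solid mode (\ref{strS}), (\ref{solidmode}) and a perturbation of the pure fluid universe with curvature $\kappa$.} It was known that string-like matter acts on the growth of structure like curvature if it is assumed to stay smooth.\cite{Str} For the comoving density contrasts $\Delta_f$ this is now seen to be exact at all wavelengths, even though the solids are perturbed and contribute to $\Phi$ and $\Psi$.

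The vector solution is completed, using (\ref{V}), by
\begin{equation}
a^2\beta_fV_f={\rm const},\qquad B=-\frac{4}{Q+4b}\Big(\sum_j\beta_jU_j'+\sum_f\beta_fV_f\Big),\qquad V_j=U_j'+B .
\end{equation}

It remains to solve (\ref{chi}) and the pure fluid problem. For $\Lambda=0$ and one fluid with constant $w\neq-1/3$, both are solved by section \ref{sec:one} with $K\to\kappa$ and $\xi=0$. In particular, $\chi=S^{-\gamma}y_{|n_0|}(\omega)$ with $\omega^2=\gamma^2(\Omega+\kappa)$.

For arbitrary $\Lambda$ we take the fluid to be either dust or radiation. Then
\begin{equation}
a'^2=A_r+A_ma-\kappa a^2+La^4,\qquad L=\Lambda/3,
\end{equation}
where $A_m=\rho_ma^3/6$, $A_r=\rho_ra^4/6$, and exactly one of these two constants is nonzero. We use Hermite's method,\cite{WhWa} applied to gravitational waves in Ref. \citenum{SaSu}. If $P'''+4\mathcal GP'+2\mathcal G'P=0$, then $\varpi^2=\mathcal GP^2+\frac12PP''-\frac14P'^2$ is constant, and differentiation shows that
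\begin{equation}\label{Herm}
y_\pm=\sqrt P\,\exp\Big(\pm i\varpi\int\frac{d\eta}P\Big)
\end{equation}
solve $y''+\mathcal Gy=0$. For $\varpi=0$ the second solution is $\sqrt P\int d\eta/P$. The formulas hold between zeros of $P$ and are continued analytically across them.

For $y=a\chi$ we have $\mathcal G=\Omega+\kappa-A_m/(2a)-2La^2$. On $P=a^p$, the expression $(P'''+4\mathcal GP'+2\mathcal G'P)/a'$ equals
\begin{multline}
A_r\,p(p-1)(p-2)a^{p-3}+A_m(p-\tfrac12)(p-2)(p+1)a^{p-2}\\
+p(4\Omega+4\kappa-\kappa p^2)a^{p-1}+L(p+1)(p+4)(p-2)a^{p+1}.
\end{multline}
Combining $p=-1,0,2$, we find $\chi=y_\pm/a$ with
\begin{align}
\text{dust:}\quad&P=\frac{A_m\Omega}a+(4\Omega+3\kappa)(\Omega+La^2),&\varpi^2&=\Omega(\Omega+\kappa)\Big[\Omega(4\Omega+3\kappa)^2+\tfrac{27}4A_m^2L\Big],\label{Pd}\\
\text{radiation:}\quad&P=\Omega+La^2,&\varpi^2&=\Omega(\Omega^2+\kappa\Omega+A_rL).\label{Pr}
\end{align}
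For $\Omega=0$ the solution is $\chi=C_1+C_2\int d\eta/a^2$.

The pure fluid modes are not new, and we list them for completeness. They obey\cite{MuFeBra}
\begin{equation}
\Psi''+3(1+w)\cH\Psi'+\big[wk^2+2\cH'+(1+3w)(\cH^2-\kappa)\big]\Psi=0 .
\end{equation}
For dust,\cite{He} $\Psi=\cH a^{-2}\big(C_1+C_2\int a\,d\eta/\cH^2\big)$. For radiation (compare Ref. \citenum{La}), $y=a^2\Psi$ has $\mathcal G=k^2/3-2(\cH^2+\kappa)$. Using $\cH''=2\cH(\cH^2+\kappa)$ and $\cH'^2=(\cH^2+\kappa)^2-4A_rL$, one verifies that (\ref{Herm}) applies with
\begin{equation}
P=\tfrac13k^2+\cH^2,\qquad \varpi^2=\tfrac13k^2\big[(\tfrac13k^2-\kappa)^2-4A_rL\big].
\end{equation}
In the variable $a$, all the integrals above are elliptic or elementary.

\section{Special cases}\label{sec:special}

If $D=0$ in section \ref{sec:one}, then $W=KX/\cH$ and equations (\ref{Xdot}) can be integrated one after the other,
\begin{equation}
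X=C_1S^{-n_0-n}\dot S,\qquad \zeta=S^{n-n_0}\Big(C_2+\gamma c_\parallel^2C_1\int S^{-2n-1}\dot S^2\,d\tau\Big).
\end{equation}
The value $c_\parallel=0$ needs no separate treatment, since we never divided by $c_\parallel$. For $c_\perp=0$ the vector solution is $V\propto a^{3w-1}$.

If $n$ is half an odd integer, the solutions are elementary. Indeed, for $\nu=\pm\frac12$ equation (\ref{master}) has constant coefficients, and the other orders follow from (\ref{rec}).

A single solid with $w=-1/3$ and $\Lambda=0$ is covered by (\ref{chi}) with constant $\cH$, so that $\chi\propto a^{-1\pm\sqrt{1-\Omega/\cH^2}}$, with a logarithm when the two powers coincide. For a single solid with $w=-1$ and $\mu\ne0$, the Euler equations multiplied by $\rho+p$ give $u=U=0$. Scalar and vector perturbations then vanish, and (\ref{hsol}) holds with $\gamma=-1$ and $n^2=9/4-6\xi$.

The harmonics excluded so far are the scalar ones with $k^2=0$ or $k^2=3K$ and the vector ones with $Q=0$. Their traceless strain vanishes identically. The shear moduli drop out, and these modes are the same as for ideal fluids.

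A solid formed at a finite time generally has a perturbed internal geometry.\cite{BuSp} After relabeling its particles, this perturbation is described by a scalar constant $\sigma_i$ and a tensor constant $h_i$. In (\ref{zeta}), $\Psi$ is replaced by $\Psi+\sigma_i$. In (\ref{S}), $R_i$ is replaced by $R_i-\sigma_i$, and (\ref{T}) acquires the source $4\sum\beta_jc_{\perp j}^2h_j$. These sources are known functions, so the solution follows from ours by variation of constants. In section \ref{sec:string} the right hand side of (\ref{strS}) becomes $\sigma_j$. With $\Sigma=\sum\beta_j\sigma_j$, one adds $9\Sigma/(k^2\tilde q^2)$ to $u_f$ and $-3\Sigma/\tilde q^2$ to $\Psi$ in (\ref{solidmode}). The same check as before shows that the decomposition remains valid.

\section{Gauge invariant variables}

Our gauge is completely fixed, and $\Phi$, $\Psi$, $B$, $h$ coincide with the usual gauge invariant variables. For the one-component universe, equations (\ref{pot}), (\ref{V}), (\ref{Vsol}) and (\ref{Ssol}) give
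\begin{align}
\Psi&=-\frac{\gamma+1}{\gamma q^2}S^{-1-\gamma}\Big[x+(\alpha-3)\frac{\cH v+Kx}D\Big],\label{Psi}\\
\Phi&=\Psi+4c_\perp^2\frac{\gamma+1}{\gamma q^2}S^{-1-\gamma}\Big[x+\alpha\frac{\cH v+Kx}D\Big],\\
B&=-\frac{4(\gamma+1)}{\gamma Q}S^{-1-\gamma}y_n(\omega_V).
\end{align}

Two limits serve as checks. For $\xi=0$ and $-1/3<w\le1$ we have $n=n_0$ and $\alpha=3$. Then $\Phi=\Psi\propto S^{-1-\gamma}y_{\gamma+1/2}$, a Legendre function of the order known for an ideal fluid.\cite{Ull} For $K=0$, equations (\ref{S}) become the scalar equations of Ref. \citenum{Sko} with $s_0=6\zeta$ and $s_1=-2k^2u$. With $\phi=\omega_S\tau$, the first solution in (\ref{Psi}) reduces to
\begin{equation}
\Psi\propto\tau^{-n_0-2}\big[\phi J_{n+1}(\phi)-(n-n_0+4\gamma c_\perp^2)J_n(\phi)\big],
\end{equation}
in agreement with that paper.

The connection formulas for Legendre functions\cite{DLMF} relate the two ends of the evolution exactly. In an open universe, for real $\omega\ne0$ and $\tau\to\infty$,
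\begin{equation}
E_\nu\simeq\frac1{\sqrt{2\pi}}\sum_\pm\frac{\Gamma(\pm i\omega)}{\Gamma(\nu+\frac12\pm i\omega)}\,e^{\pm i\omega\tau}.
\end{equation}
For $w>-1/3$ this gives the amplitude and phase of a mode in the curvature dominated era. In a closed universe,
\begin{equation}
\sin(\pi\nu)\,E_\nu(\pi-\tau)=-\cos(\pi\omega)\,E_\nu(\tau)+\frac{\pi\,E_{-\nu}(\tau)}{\Gamma(\nu+\frac12+\omega)\Gamma(\nu+\frac12-\omega)} .
\end{equation}
For noninteger $\nu$ this maps the amplitudes at the big bang to those at the big crunch if $w>-1/3$, and carries them through the bounce if $w<-1/3$. One takes $\nu=n+1$ for scalar perturbations and $\nu=n$ for the others.

\section{Conclusion}

We have extended the analytical theory of perturbations with shear stress beyond the flat one-component universe. A single solid is solved by Legendre functions for any curvature. Mixtures with the equations of state $w$ and $-1/3$ are solved by the series (\ref{F}), (\ref{Ysol}), with the explicit exponents (\ref{spec}). For string-like solids, the scalar perturbations split into modes of the solids and modes of a pure fluid universe with shifted curvature. With dust or radiation and a cosmological constant, all three kinds of perturbations are then given by quadratures.

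The splitting has a simple physical consequence. Whatever its shear modulus, a string-like solid affects the linear growth of the comoving density contrast of the fluids only through the expansion rate. Its elasticity appears in the potentials and in the velocities, and hence in lensing and the integrated Sachs-Wolfe effect.

Some cases remain open. We have not reduced the matrix series to classical functions for general $N$. Nor have we solved a solid with general $w$ together with a cosmological constant, or a mixture with two different values of $w$ other than $-1/3$.

\appendix
\section{Metric perturbations}

In this appendix $i,j$ are spatial indices, the component label is suppressed, and $\nabla$ is the covariant derivative of the metric $\bar g_{ij}$ of constant curvature $K$. The perturbed metric is
\begin{equation}
ds^2=a^2\big\{-(1+2\Phi)d\eta^2+2B_i\,d\eta\,dx^i+[(1-2\Psi)\bar g_{ij}+h_{ij}]dx^idx^j\big\},
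\end{equation}
with $B_i$ transversal and $h_{ij}$ transversal and traceless. The particles of a component are displaced by $\nabla_iu+U_i$, where $\nabla^iU_i=0$.

The internal metric of each solid is $\bar g_{ij}$, so the background is free of shear. The spacetime induces on the solid the metric $a^2(\bar g_{ij}+2\varepsilon_{ij})$, with the strain
\begin{equation}
\varepsilon_{ij}=\nabla_i\nabla_ju+\nabla_{(i}U_{j)}-\Psi\bar g_{ij}+\tfrac12h_{ij},\qquad \varepsilon\equiv\varepsilon^i{}_i=\nabla^2u-3\Psi .
\end{equation}
The constitutive law of an isotropic solid\cite{CaQu,BuSp,BaMo} is algebraic in the strain, so it has the same form for every $K$:
\begin{gather}
\delta\rho=-(\rho+p)\varepsilon,\qquad \delta T^0{}_i=(\rho+p)(\nabla_iu'+V_i),\qquad V_i=U_i'+B_i,\\
\delta T^i{}_j=c_s^2\,\delta\rho\,\delta^i_j+\Pi^i{}_j,\qquad \Pi_{ij}=-2\mu\big(\varepsilon_{ij}-\tfrac13\varepsilon\bar g_{ij}\big).
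\end{gather}
The scalar part of $\Pi_{ij}$ is $(\nabla_i\nabla_j-\frac13\bar g_{ij}\nabla^2)\Pi$ with $\Pi=-2\mu u$, and its tensor part is $\Pi^T_{ij}=-\mu h_{ij}$.

In our units the linearized Einstein equations are\cite{KoSa}
\begin{gather}
(\nabla^2+3K)\Psi=\tfrac14a^2\sum\big[\delta\rho-3\cH(\rho+p)u'\big],\qquad \Psi'+\cH\Phi=-\tfrac14a^2\sum(\rho+p)u',\\
\Psi-\Phi=\tfrac12a^2\sum\Pi,\qquad (\nabla^2+2K)B_i=a^2\sum(\rho+p)V_i,\\
h_{ij}''+2\cH h_{ij}'+(2K-\nabla^2)h_{ij}=a^2\sum\Pi^T_{ij},
\end{gather}
where the sums run over the components. They give (\ref{pot}), (\ref{mom}), the last equation in (\ref{V}), and (\ref{T}).

Energy conservation is already built into the expression for $\delta\rho$. Momentum conservation for each component reads
\begin{equation}
\Big[\frac{\partial}{\partial\eta}+(1-3c_s^2)\cH\Big](\nabla_iu'+V_i)+\nabla_i\Phi+\frac{c_s^2\nabla_i\delta\rho+\nabla^j\Pi_{ij}}{\rho+p}=0 .
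\end{equation}
Commuting the covariant derivatives gives
\begin{equation}
\nabla^j\Pi_{ij}=-\tfrac43\mu\nabla_i(\nabla^2+3K)u-\mu(\nabla^2+2K)U_i ,
\end{equation}
and we obtain (\ref{euler}) and the first equation in (\ref{V}). The remaining Einstein equations, the trace and the vector part of the spatial ones, follow from these by the Bianchi identity.

\end{document}
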